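\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\e{\varepsilon}

\begin{document}

\title[Potential operators: a short proof]
{A short proof of the sharp $L^p-L^q$ theorem\\
for Jacobi and Fourier-Bessel potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowak and Roncal found all $1\le p,q\le\infty$ for which the potential
operators of Jacobi and Fourier-Bessel expansions are of strong, weak or
restricted weak type $(p,q)$. We give a short proof that treats their four
settings at once, for all parameters and with all endpoint cases. It starts
from the differential equation for the eigenfunctions, and it needs no product
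formulas, no asymptotics of special functions and no earlier bounds for heat or
Poisson kernels. The sharp estimates of the potential kernels are recovered
along the way.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\s<n/2$, the Riesz potential $(-\Delta)^{-\s}$ on $\mathbb{R}^n$ is the
convolution with a multiple of $|x|^{2\s-n}$. By the Hardy-Littlewood-Sobolev
theorem it is bounded from $L^p$ to $L^q$ when $1/p-1/q=2\s/n$ and
$1<p<q<\infty$. At the two ends of this range only a weak and a restricted weak
type estimate survive.

Nowak and Roncal \cite[Theorems 2.3, 2.4, 2.7, 2.8]{NR} obtained complete
counterparts of this result for Jacobi and Fourier-Bessel expansions, each
taken with its natural measure and with Lebesgue measure. Their proof has three
stages. It imports sharp bounds for the Jacobi-Poisson kernel from
\cite{NS,NSS}, which rest on product formulas. It transfers them to
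Fourier-Bessel expansions through a comparison of heat kernels \cite{NR2}.
Finally, it splits the potential kernel into six pieces and examines each piece
in both Jacobi settings. The first stage can be replaced by the Gaussian bounds
of \cite{CKP}, which rely on the general theory of Dirichlet spaces with
doubling and a Poincar\'e inequality. The more recent treatment of
Fourier-Dini expansions in \cite{LN} also starts from known Jacobi kernel
bounds.

Our purpose is to prove the four theorems by one elementary argument. It is
based on the following observations.
\begin{itemize}
\item After division by the first eigenfunction, all four settings become the
Neumann problem for $-w^{-1}(wf')'$ on $(0,1)$, where $w$ is essentially a
power weight. No transference is needed.
\item Rough bounds for the heat kernel of this problem are enough. In one
dimension they follow from integrating the equation once and from the maximum
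principle with one explicit barrier.
\item The potential kernel is comparable to an integral of averaging kernels,
and we leave this integral unevaluated. One inequality for pairs of sets then
gives all the positive results, and two test functions give all the negative
ones.
\end{itemize}
Besides classical facts about the two orthogonal systems, recalled in
Section~\ref{sec:prel}, the only substantial result we quote is the
Marcinkiewicz interpolation theorem.

The results are those of \cite{NR}, and several devices in the proof are also
borrowed. Division by the ground state is standard, see \cite{DS}.
Lemma~\ref{lem:spec} follows the classical passage from a Bernstein inequality
to a Nikolskii inequality; compare \cite{MT}. Exponential weights go back to
Aronson and Davies, see \cite{D}, and our way of deducing a lower heat kernel
bound from upper bounds and regularity is well known, see \cite{C}.
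Proposition~\ref{prop:heat} is a weak form of the known estimates in
\cite{CKP,NS,NR2}. Splitting an integral over scales at the size of a set is
in the spirit of Hedberg \cite{Hed} and of Varopoulos' theory for Markov
semigroups \cite{V}. The test functions are of the kind used in \cite{NR}.
The Poisson kernel estimate \cite[Theorem 2.5]{NR}, an intermediate step
there, is neither needed nor proved here.

Section~\ref{sec:prel} describes the settings and states the results. The
kernel estimates are proved in Section~\ref{sec:ker} and the mapping
properties in Section~\ref{sec:LpLq}. A table in the Appendix matches our
parameters with the theorems of \cite{NR}.

\textbf{Notation.} We write $\wedge$ and $\vee$ for minimum and maximum. The
constants in $\lesssim$ and $\simeq$ depend only on the setting and on
$\s,p,q$. Strong type $(p,q)$ means boundedness from $L^p$ to $L^q$. Weak type
means boundedness from $L^p$ to $L^{q,\infty}$, where
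$L^{\infty,\infty}=L^\infty$. Restricted weak type is the weak type inequality
for characteristic functions.

\section{Preliminaries and statement of results}\label{sec:prel}

\subsection{A common setting}
Let $X=(0,1)$ and $d(x)=x\wedge(1-x)$. Fix $\a,\b>-1$ and a strictly positive
$W\in C^1[0,1]$, and put
$$
w(x)=x^{2\a+1}(1-x)^{2\b+1}W(x),\qquad d\mu=w\,dx,\qquad
Af=-\frac1w\,(wf')'.
$$
We assume that $L^2(d\mu)$ has an orthonormal basis of real functions
$e_n\in C^2[0,1]$, $n\ge0$, with $e_0$ constant and
\begin{equation}\label{basis}
Ae_n=\lambda_ne_n,\qquad e_n'(0)=e_n'(1)=0,\qquad
0=\lambda_0\le\lambda_1\le\dots\to\infty.
\end{equation}
The semigroup $T_t=e^{-tA}$ has the kernel
$p_t(x,y)=\sum_ne^{-t\lambda_n}e_n(x)e_n(y)$.

Next, let $g$ be a continuous function on $X$ such that
$$
g(x)\simeq x^a(1-x)^b,\qquad a\in\{0,\a+\tfrac12\},\quad
b\in\{0,\b+\tfrac12\}.
$$
Put $dm=g^{-2}d\mu$ and
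$$
\delta=(\a+1-a)\vee(\b+1-b)\vee\tfrac12,\qquad s=0\vee(-a)\vee(-b).
$$
Then $m$ is finite and $0\le s<1/2$. We assume that
\begin{equation}\label{alt}
\textrm{either } s=0,\quad\textrm{or $m$ is Lebesgue measure (and so
$\delta=\tfrac12$).}
\end{equation}

Fix $\lambda>0$. The functions $ge_n$ form an orthonormal basis of $L^2(dm)$
consisting of eigenfunctions of $L=g(A+\lambda)g^{-1}$. For $\s>0$ the
potential operator, which represents $L^{-\s}$, and its kernel are
\begin{equation}\label{def}
I_\s f(x)=\int_XK_\s(x,y)f(y)\,dm(y),\qquad
K_\s(x,y)=\frac{g(x)g(y)}{\Gamma(\s)}\int_0^\infty
p_t(x,y)e^{-\lambda t}t^{\s-1}\,dt.
\end{equation}
In \cite{NR} the kernel is written in terms of the Poisson kernel of $L$. The
two definitions agree by the subordination formula and Tonelli's theorem,
since $p_t\ge0$ (Lemma~\ref{lem:max}).

\subsection{Jacobi settings}
We rescale $(0,\pi)$ to $X$, which changes operators and norms only by
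constant factors. Take
$$
w(x)=\Big(\sin\frac{\pi x}2\Big)^{2\a+1}\Big(\cos\frac{\pi x}2\Big)^{2\b+1},
$$
and let $e_n(x)$ be the normalized Jacobi polynomial $P_n^{\a,\b}(\cos\pi x)$.
Then \eqref{basis} holds with $\lambda_n=\pi^2n(n+\a+\b+1)$, see \cite{Sz}.
The Jacobi operator corresponds to $\lambda=\pi^2(\a+\b+1)^2/4$, which is
positive under the assumption $\a+\b\ne-1$ of \cite{NR}. The choice $g=1$ gives
the trigonometric polynomial setting, and $g=\sqrt w$ gives the trigonometric
function setting.

\subsection{Fourier-Bessel settings}
Let $\nu>-1$. The function $z^{-\nu}J_\nu(z)$ is even, entire and positive at
$0$, and its positive zeros $j_1<j_2<\dots$ are simple. With suitable $c_n>0$,
the functions $\phi_n(x)=c_nx^{-\nu}J_\nu(j_nx)$ form an orthonormal basis of
$L^2(X,x^{2\nu+1}dx)$ and satisfy
$-\phi_n''-\frac{2\nu+1}x\phi_n'=j_n^2\phi_n$, see \cite{Wat,Ho}. Each
$\phi_n(x)/(1-x)$ is smooth on $[0,1]$, and strictly positive for $n=1$. Take
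$$
w=x^{2\nu+1}\phi_1^2,\qquad e_n=\phi_{n+1}/\phi_1,\qquad \lambda=j_1^2,
$$
so that $(\a,\b)=(\nu,1/2)$. The product rule gives
$Ae_n=(j_{n+1}^2-j_1^2)e_n$. We have $e_n'(0)=0$ by evenness. Also
$e_n'(1)=0$, because $(w'/w)e_n'=-e_n''-\lambda_ne_n$ is bounded while $w'/w$
blows up at $1$. Thus \eqref{basis} holds. The choice $g=\phi_1$ gives the
natural measure setting, and $g=\sqrt w$ gives the Lebesgue measure setting.

\subsection{Results}
Condition \eqref{alt} holds in all four settings. Let
$B(x,r)=\{y\in X:|x-y|<r\}$ and $V(x,r)=\mu(B(x,r))$.

\begin{thm}\label{thm:ker}
Let $\s>0$. Uniformly in distinct $x,y\in X$,
$$
K_\s(x,y)\simeq g(x)g(y)\int_{|x-y|}^2\frac{r^{2\s-1}}{V(x,r)}\,dr.
$$
\end{thm}

To state the main theorem, put $\gamma=\s/\delta$. Let $Q$ be the set of
$(u,v)\in[0,1]^2$ such that
$$
u\le1-s,\qquad v\ge s,\qquad u-v\le\gamma,
$$
where the last inequality is required to be strict if $\gamma=1-2s$.

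\begin{thm}\label{thm:main}
Let $\s>0$, $1\le p,q\le\infty$ and $(u,v)=(1/p,1/q)$. With respect to the
measure $m$, the operator $I_\s$ is
\begin{itemize}
\item[(i)] of restricted weak type $(p,q)$ if and only if $(u,v)\in Q$;
\item[(ii)] of weak type $(p,q)$ if and only if $(u,v)\in Q$,
$(u,v)\ne(s+\gamma,s)$ and, in case $s>0$, also $u<1-s$;
\item[(iii)] of strong type $(p,q)$ if and only if the conditions in {\rm(ii)}
hold and, in addition, $(u,v)\ne(1,1-\gamma)$ in case $s=0$, and $v>s$ in case
$s>0$.
\end{itemize}
\end{thm}

For $s=0$, the cases $\gamma>1$, $\gamma=1$, $\gamma<1$ are items (i)--(iii) of
\cite[Theorems 2.3, 2.7]{NR} and items (a1)--(a3) of
\cite[Theorems 2.4, 2.8]{NR}. For $s>0$ we have $\gamma=2\s$, and the cases
$\gamma>1-2s$, $\gamma=1-2s$, $\gamma<1-2s$ are items (b1)--(b3) of the last
two theorems. All the sharpness assertions are included. Since $\lambda>0$ is
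arbitrary, the Bessel potentials $(\mathrm{Id}+L)^{-\s}$ are covered too, also
when $\a+\b=-1$.

\section{Estimates of the potential kernels}\label{sec:ker}

We record some elementary properties of the weight. Clearly
$|w'/w|\lesssim1/d$. For fixed $k,l>-1$,
\begin{equation}\label{ball}
\int_{B(x,r)}y^k(1-y)^l\,dy\simeq r(x+r)^k(1-x+r)^l,\qquad
x\in X,\quad0<r\le2.
\end{equation}
Hence $\mu$ is doubling, and for some $D>0$
\begin{equation}\label{doub}
V(y,R)\lesssim\Big(1+\frac{R+|x-y|}r\Big)^DV(x,r),\qquad x,y\in X,\quad r,R>0.
\end{equation}
In particular, $V(y,r)\simeq V(x,r)$ when $|x-y|\le r$.

\subsection{Two lemmas}

\begin{lem}\label{lem:spec}
Uniformly in $x\in X$ and $r>0$,
$$
\sum_{\lambda_n\le r^{-2}}\big(e_n(x)^2+r^2e_n'(x)^2\big)\lesssim
\frac1{V(x,r)}.
$$
\end{lem}

\begin{proof}
Fix $r$. Let $\Pi$ be the $L^2(d\mu)$ unit ball of the real span of
$\{e_n:\lambda_n\le r^{-2}\}$. This span is finite dimensional, so
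$$
M=\sup\big\{V(x,r)^{1/2}|f(x)|:f\in\Pi,\ x\in X\big\}<\infty.
$$
Let $f\in\Pi$. Then also $r^2Af\in\Pi$, and therefore
$|f|+r^2|Af|\lesssim MV(x,r)^{-1/2}$ on $B(x,r)$. We claim that
\begin{equation}\label{bern}
r|f'(x)|\lesssim MV(x,r)^{-1/2},\qquad x\in X.
\end{equation}
By symmetry assume $x\le1/2$. For $0<y<x$,
$$
w(x)f'(x)=w(y)f'(y)-\int_y^xAf\,d\mu.
$$
If $x\le r$, let $y\to0$. Then $w(y)f'(y)\to0$ and
$\mu((0,x))\lesssim rw(x)$, which gives \eqref{bern}. If $x>r$, use the mean
value theorem to choose $y\in(x-r/2,x)$ with
$r|f'(y)|\le4\sup_{B(x,r)}|f|$. Since $w\simeq w(x)$ on $[y,x]$, we again get
\eqref{bern}.

Now let $0<\e<1$. By \eqref{bern}, $|f(x)-f(y)|\lesssim\e MV(x,r)^{-1/2}$ for
$y\in B(x,\e r)$. The $\mu$-average of $|f|$ over this ball is at most
$V(x,\e r)^{-1/2}\lesssim\e^{-D/2}V(x,r)^{-1/2}$. Hence
$$
M\le C\e^{-D/2}+C\e M,
$$
with $C$ independent of $r$ and $\e$. A small $\e$ gives $M\lesssim1$. The
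lemma follows from this and \eqref{bern}, because the suprema of $f(x)^2$ and
$f'(x)^2$ over $f\in\Pi$ are $\sum e_n(x)^2$ and $\sum e_n'(x)^2$, summed over
$\lambda_n\le r^{-2}$.
\end{proof}

Write $e^{-t\lambda_n}=\int_{t\lambda_n}^\infty e^{-\tau}d\tau$ and apply the
lemma with $r^2=t/(1+\tau)$. By \eqref{doub},
$$
\sum_ne^{-t\lambda_n}\big(e_n(x)^2+te_n'(x)^2\big)\lesssim
\int_0^\infty\frac{e^{-\tau}(1+\tau)^{1+D/2}}{V(x,\sqrt t)}\,d\tau
\lesssim\frac1{V(x,\sqrt t)}.
$$
The right-hand side is bounded in $x$ for each $t>0$. Consequently the series
for $p_t$ and for $T_tf$, $f\in L^2(d\mu)$, converge uniformly on $[0,1]$ for
$t\ge t_0>0$, also after one differentiation in $t$ or in space. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{diag}
|p_t(x,y)|+\sqrt t\,|\partial_yp_t(x,y)|\lesssim
\big(V(x,\sqrt t)V(y,\sqrt t)\big)^{-1/2}.
\end{equation}
Summing the identities $w(x)e_n'(x)=-\lambda_n\int_0^xe_n\,d\mu$, we also see
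that $w(T_tf)'$ is absolutely continuous on $[0,1]$, that it vanishes at both
ends, and that $\partial_tT_tf=-AT_tf$.

\begin{lem}\label{lem:max}
We have $p_t\ge0$ and, uniformly in $x\in X$ and $t>0$,
$$
\int_Xp_t(x,y)\,d\mu(y)=1,\qquad
\int_Xp_t(x,y)\,e^{|x-y|/\sqrt t}\,d\mu(y)\lesssim1.
$$
\end{lem}

\begin{proof}
The identity holds because $e_0$ is constant. For the rest we use a maximum
principle. Suppose that $\psi\in C^1[0,1]$ has a Lipschitz derivative vanishing
at $0$ and $1$, and that $A\psi\ge-\Lambda\psi$ a.e.\ for some $\Lambda\ge0$.
We claim that for real $f\in L^2(d\mu)$
\begin{equation}\label{mp}
f\le\psi\quad\Longrightarrow\quad T_tf\le e^{\Lambda t}\psi.
\end{equation}
Indeed, $h=e^{-\Lambda t}T_tf-\psi$ satisfies $\partial_th\le-Ah-\Lambda h$,
and $wh'$ vanishes at both ends. With $h_+=h\vee0$, integration by parts gives
$$
\frac12\frac d{dt}\int_Xh_+^2\,d\mu\le-\int_Xh_+Ah\,d\mu
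=-\int_{\{h>0\}}(h')^2\,d\mu\le0.
$$
Since $h_+\to0$ in $L^2(d\mu)$ as $t\to0$, we get $h_+=0$, which is \eqref{mp}.
The choice $\psi=0$ shows that $p_t\ge0$.

Now fix $x$ and $r>0$, and take
$$
\psi(y)=\cosh\frac{\zeta(y)}r,\qquad
\zeta(y)=\int_x^y\Big(1\wedge\frac{d(z)}r\Big)\,dz.
$$
Then $|\psi'|\le r^{-2}d\,\psi$ and $|\psi''|\le2r^{-2}\psi$ a.e. As
$|w'/w|\lesssim1/d$, this yields $|A\psi|\le Cr^{-2}\psi$ with $C$ independent
of $x$ and $r$. By \eqref{mp}, $T_{r^2}\psi(x)\le e^C\psi(x)=e^C$. Finally,
$|\zeta(y)|\ge|x-y|-r$, so $\psi(y)\gtrsim e^{|x-y|/r}$.
\end{proof}

\subsection{The heat and potential kernels}

\begin{propo}\label{prop:heat}
There is $c>0$ such that, uniformly in $x,y\in X$ and $r>0$,
$$
\frac{\chi_{\{|x-y|\le cr\}}}{V(x,r)}\lesssim p_{r^2}(x,y)\lesssim
\frac{e^{-c|x-y|/r}}{V(x,r)}.
$$
\end{propo}

\begin{proof}
By doubling it suffices to prove these bounds for $p_{2t}$, where $t=r^2$. We
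use
$$
p_{2t}(x,y)=\int_Xp_t(x,z)p_t(z,y)\,d\mu(z).
$$
Every $z$ lies at distance at least $|x-y|/2$ from $x$ or from $y$. By
\eqref{diag} and \eqref{doub},
$$
p_t(z,y)\lesssim\big(V(x,r)V(y,r)\big)^{-1/2}e^{|x-z|/(2r)}.
$$
So by Lemma~\ref{lem:max} the region $|x-z|\ge|x-y|/2$ contributes at most a
constant times $(V(x,r)V(y,r))^{-1/2}e^{-|x-y|/(4r)}$. The other region is
symmetric, and one more use of \eqref{doub} gives the upper bound.

By Lemma~\ref{lem:max}, there is a fixed $N$ such that
$\int_{B(x,Nr)}p_t(x,z)\,d\mu(z)\ge1/2$. The Cauchy-Schwarz inequality gives
$1/4\le V(x,Nr)\,p_{2t}(x,x)$, and so $p_{2t}(x,x)\gtrsim1/V(x,r)$. On the
other hand, \eqref{diag} implies
$$
|p_{2t}(x,y)-p_{2t}(x,x)|\lesssim\frac{|x-y|}{r\,V(x,r)},\qquad|x-y|\le r.
$$
The lower bound follows for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}]
Let $\ell=|x-y|<1$ and $\Theta=\int_\ell^2r^{2\s-1}V(x,r)^{-1}dr$. By
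\eqref{def}, we must show that
$$
\int_0^\infty p_{r^2}(x,y)e^{-\lambda r^2}r^{2\s-1}\,dr\simeq\Theta.
$$
We apply Proposition~\ref{prop:heat}. For the lower bound, integrate only over
$\ell/c<r<2/c$, substitute $r\mapsto r/c$ and use doubling. For the upper
bound, the range $\ell<r<2$ contributes $O(\Theta)$. The range $r>2$
contributes $O(1)$, and $\Theta\gtrsim1$. For $r<\ell$, \eqref{doub} gives
$p_{r^2}(x,y)\lesssim1/V(x,\ell)$. This range therefore contributes
$O(\ell^{2\s}/V(x,\ell))$, which is controlled by the part $\ell<r<2\ell$ of
$\Theta$.
\end{proof}

\begin{rem*}\rm
The explicit estimates \cite[Theorems 2.2, 2.6]{NR} follow, although we shall
not need them. By symmetry let $z=x+y\le1$. For $\ell\le r\le2$, \eqref{ball}
gives $V(x,r)\simeq r(z+r)^{2\a+1}$. Hence
\begin{align*}
\Theta&\simeq\int_z^2r^{2\s-2\a-3}\,dr+z^{-2\a-1}\int_\ell^{2z}r^{2\s-2}\,dr\\
&\simeq1+\chi_{\{\s=\a+1\}}\log\frac2z+z^{-2\a-1}
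\begin{cases}z^{2\s-1},&\s>1/2,\\ \log(2z/\ell),&\s=1/2,\\
\ell^{2\s-1},&\s<1/2.\end{cases}
\end{align*}
(When $\s<\a+1$, the first term of the first line is dominated by the second.)
\end{rem*}

\section{$L^p-L^q$ estimates}\label{sec:LpLq}

In this section we prove Theorem~\ref{thm:main}. All norms are taken with
respect to $m$. Since $K_\s\ge0$, it is enough to consider $f\ge0$.

\subsection{Positive results}

\begin{lem}\label{lem:sets}
Let $(u,v)\in Q$. For all sets $E,F\subset X$ of positive measure,
$$
\int_E\int_FK_\s(x,y)\,dm(y)\,dm(x)\lesssim m(E)^u\,m(F)^{1-v}.
$$
\end{lem}

\begin{proof}
The kernel is symmetric, and $Q$ is invariant under
$(u,v)\mapsto(1-v,1-u)$. So we may assume that $m(E)\le m(F)=:M$. By
Theorem~\ref{thm:ker},
$$
K_\s\simeq\int_0^2k_r\,r^{2\s-1}\,dr,\qquad
k_r(x,y)=\frac{g(x)g(y)}{V(x,r)}\,\chi_{B(x,r)}(y).
$$
Fix $0<r\le2$. Put $B=B(x,r)$, $g_r(x)=(x+r)^a(1-x+r)^b$ and
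$\omega_r=(1+r/d)^s$. Then $g\lesssim\omega_rg_r$, and $g_r\simeq g_r(x)$ on
$B$. By \eqref{ball}, $V(x,r)\simeq g_r(x)^2m(B)$ and
$m(B)\gtrsim r^{2\delta}$. Hence
$$
k_r(x,y)\lesssim\omega_r(x)\,\omega_r(y)\,\frac{\chi_B(y)}{m(B)}.
$$
For every measurable $G\subset X$,
\begin{equation}\label{om}
\int_G\omega_r\,dm\lesssim m(G)^{1-s}\big(m(G)+r^{2\delta}\big)^s.
\end{equation}
This is trivial if $s=0$. Otherwise it follows from \eqref{alt} and
$\int_Gd(x)^{-s}dx\lesssim|G|^{1-s}$.

Let $\rho=1\wedge(M/r^{2\delta})$. Using \eqref{om} with $G=F\cap B$, we get
$$
\int_Fk_r(x,y)\,dm(y)\lesssim
\omega_r(x)\Big(\frac{m(F\cap B)}{m(B)}\Big)^{1-s}
\lesssim\omega_r(x)\,\rho^{1-s}.
$$
Now use \eqref{om} with $G=E$. Since $m(E)+r^{2\delta}\le2M/\rho$ and
$u\le1-s$,
$$
\int_E\int_Fk_r\,dm\,dm\lesssim m(E)^{1-s}M^s\rho^{1-2s}
\le m(E)^uM^{1-u}\rho^{1-2s}.
$$
It remains to check that
$$
\int_0^2\Big(1\wedge\frac M{r^{2\delta}}\Big)^{1-2s}r^{2\delta\gamma-1}\,dr
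\lesssim M^{u-v}.
$$
Note that $u-v\le1-2s$. If $u-v<\gamma$, bound the first factor by
$(M/r^{2\delta})^\kappa$ with $\kappa=(u-v)\vee0$, and recall that
$M\lesssim1$. If $u-v=\gamma$, then $\gamma<1-2s$ by the definition of $Q$. In
this case the integral converges even over $(0,\infty)$, where by scaling it
equals a constant times $M^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}. Sufficiency]
Let $(u,v)\in Q$. Write $f=\int_0^\infty\chi_{\{f>\tau\}}d\tau$ and apply
Lemma~\ref{lem:sets} to $E=\{f>\tau\}$. This gives
$$
\int_FI_\s f\,dm\lesssim m(F)^{1-v}N_u(f),\qquad
N_u(f):=\int_0^{\|f\|_\infty}m(\{f>\tau\})^u\,d\tau.
$$
Taking for $F$ the level sets of $I_\s f$, we obtain
\begin{equation}\label{lor}
\|I_\s f\|_{q,\infty}\lesssim N_u(f).
\end{equation}
Since $N_u(\chi_E)=m(E)^u$, this proves the restricted weak type in (i).

For $p<\infty$, $N_u$ is a multiple of the Lorentz norm of $L^{p,1}$. The
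Stein-Weiss form of the Marcinkiewicz theorem
\cite[Chapter V, Theorem 3.15]{SW} says the following. Suppose that a linear
operator maps $L^{p_i,1}$ boundedly to $L^{q_i,\infty}$ for $i=0,1$, where
$1\le p_0<p_1<\infty$, $1\le q_0,q_1\le\infty$ and $q_0\ne q_1$. Then it is of
strong type $(p,q)$ whenever $p\le q$ and $(1/p,1/q)$ lies strictly between the
points $(1/p_i,1/q_i)$ on the segment joining them. If $\gamma<1-2s$, then by
\eqref{lor} this applies to the points $(1-s,1-s-\gamma)$ and $(s+\gamma,s)$.
Thus
\begin{equation}\label{seg}
I_\s\textrm{ is of strong type }(p,q)\quad\textrm{if}\quad
u-v=\gamma,\quad u<1-s,\quad v>s.
\end{equation}

Assume the conditions in (ii). If $u=1$, then \eqref{lor} is the weak type
inequality, as $N_1(f)=\|f\|_1$. Otherwise $u<1-s$. If $u-v=\gamma$, then $v>s$
and \eqref{seg} applies. If $u-v<\gamma$, then $(u',v)\in Q$ for some $u'>u$.
We use \eqref{lor} at that point and note that $N_{u'}(f)\lesssim\|f\|_p$, by
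Chebyshev's inequality and the finiteness of $m$.

Assume the conditions in (iii). If $v=0$, weak and strong type coincide.
Otherwise $v>s$. If $u-v=\gamma$, then $u<1-s$ and \eqref{seg} applies. If
$u-v<\gamma$, then $(u,v')$ satisfies the conditions in (ii) for some
$v'=1/q_1<v$, and $L^{q_1,\infty}$ embeds in $L^q$ because $m$ is finite.
\end{proof}

\subsection{Negative results}
All the obstructions occur near a single point $x_0$. Reflecting $X$ if
necessary, we are in one of three cases:
\begin{itemize}
\item $s>0$ and $a=\a+1/2=-s$, where we take $x_0=0$;
\item $s=0$, $a=0$ and $\delta=\a+1>1/2$, where we take $x_0=0$;
\item $s=0$ and $\delta=1/2$, where we take $x_0=1/2$.
\end{itemize}
For $x,y$ in $Y=(x_0,x_0+1/4)$ we use the coordinates $\xi=(x-x_0)^{2\delta}$
and $\eta=(y-x_0)^{2\delta}$. They range over $(0,\xi_0)$, where
$\xi_0=4^{-2\delta}\le1/4$. In each of the three cases,
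$$
dm\simeq d\xi,\qquad g(x)\simeq\xi^{-s},\qquad
V(x,r)\simeq r^{2\delta(1-2s)}\quad\textrm{for }x-x_0\le r\le1.
$$
Since $|x-y|\le(x-x_0)\vee(y-x_0)$, Theorem~\ref{thm:ker} and the substitution
$\tau=r^{2\delta}$ give
\begin{equation}\label{low}
K_\s(x,y)\gtrsim(\xi\eta)^{-s}\,\Phi(\xi\vee\eta),\qquad
\Phi(z):=\int_z^1\tau^{\gamma+2s-2}\,d\tau.
\end{equation}
The function $\Phi$ is decreasing. On $(0,\xi_0)$ it satisfies
$\Phi(z)\gtrsim1$ and $\Phi(z)\gtrsim z^{\gamma+2s-1}$. If $\gamma=1-2s$, then
$\Phi(z)=\log(1/z)$.

\begin{proof}[Proof of Theorem \ref{thm:main}. Necessity]
The test functions below vanish outside $Y$.

(i) Assume restricted weak type $(p,q)$. Let $f=\chi_{\{\eta<\e\}}$ with
$0<\e<\xi_0$, so that $\|f\|_p\simeq\e^u$. By \eqref{low},
\begin{equation}\label{t1}
I_\s f(x)\gtrsim\e^{1-s}\xi^{-s},\qquad x\in Y.
\end{equation}
Hence $\xi^{-s}\in L^{q,\infty}(0,\xi_0)$, which means $v\ge s$. Moreover
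$\e^{1-s}\lesssim\e^u$, and letting $\e\to0$ gives $u\le1-s$. On the set
$\{\xi<\e\}$, \eqref{low} also yields $I_\s f\gtrsim\e^{1-2s}\Phi(\e)$, so
$$
\e^{1-2s+v}\,\Phi(\e)\lesssim\e^u.
$$
As $\e\to0$, this forces $u-v\le\gamma$, with strict inequality if
$\gamma=1-2s$. Thus $(u,v)\in Q$.

(ii) By (i) we may assume that $(u,v)\in Q$. Then $0<u<1$ in both cases to be
excluded, and so $f=\eta^{-u}/\log(1/\eta)$ belongs to $L^p$. If $s>0$ and
$u=1-s$, then
$$
I_\s f(x)\gtrsim\xi^{-s}\int_0^{\xi_0}\frac{d\eta}{\eta\log(1/\eta)}=\infty,
\qquad x\in Y.
$$
If $(u,v)=(s+\gamma,s)$, we integrate only over $\eta>\xi$ and get
$$
I_\s f(x)\gtrsim\xi^{-s}\int_\xi^{\xi_0}\frac{d\eta}{\eta\log(1/\eta)},
\qquad x\in Y.
$$
The last integral tends to $\infty$ as $\xi\to0$. Hence
$I_\s f\notin L^{1/s,\infty}$, which for $s=0$ reads $I_\s f\notin L^\infty$.
In both cases the weak type fails.

(iii) Strong type implies weak type, so the conditions in (ii) are necessary.
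If $s>0$ and $v=s$, then \eqref{t1} shows that $I_\s f\notin L^q$ for a bounded
$f$. If $s=0$, strong type at $(u,v)=(1,1-\gamma)$ would imply strong type at
$(u,v)=(\gamma,0)$, by duality and the symmetry of $K_\s$. This is excluded by
(ii).
\end{proof}

\section*{Appendix: summary of notation}

The table lists the data of the four settings and the theorem of \cite{NR} to
which Theorem~\ref{thm:main} reduces in each of them. In the Fourier-Bessel
(FB) rows, $(\a,\b)=(\nu,1/2)$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\footnotesize
\begin{tabular}{|l|c|c|c|c|c|}
\hline
setting & $g$ & $(a,b)$ & $\delta$ & $s$ & \cite{NR}\\
\hline
Jacobi polynomial & $1$ & $(0,0)$ & $(\a+1)\vee(\b+1)\vee\frac12$ & $0$ & 2.3\\
\hline
Jacobi function & $\sqrt w$ & $(\a+\frac12,\b+\frac12)$ & $\frac12$
 & $0\vee(-\frac12-(\a\wedge\b))$ & 2.4\\
\hline
FB natural & $\phi_1$ & $(0,1)$ & $(\nu+1)\vee\frac12$ & $0$ & 2.7\\
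\hline
FB Lebesgue & $\sqrt w$ & $(\nu+\frac12,1)$ & $\frac12$
 & $0\vee(-\frac12-\nu)$ & 2.8\\
\hline
\end{tabular}
\end{center}

\end{document}
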